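\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Rea}{\mathrm{Re}\,}
\begin{document}

\title{Weighing Distorted Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The black holes of GW150914 have been weighed by the rule that the quasi-local energy at a horizon is twice the irreducible mass. For rotating holes the rule is known to give only a lower bound. We determine whether this bound holds for horizons of arbitrary shape, using the variational Brown--York energy of Mantoulidis and Miao. It holds for every horizon that is $C^{1,\alpha}$-close to a convex one, however negative its curvature, but it is false in general. We construct outermost horizons, arbitrarily close to the Schwarzschild horizon in $C^{\alpha}$, that weigh strictly less than twice their irreducible mass. The reason is that a dimple of depth $b$ and radius $r$ costs energy of order at least $b^2r$, while it removes area of order only $br^2$.
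\end{abstract}

The signal GW150914 came from the collision of two black holes [1]. During such a collision the horizons are not stationary, and they need not be symmetric or convex. A law for the energy of these horizons should therefore be tested on horizons of arbitrary shape.

Ha [2] assigned horizon masses of 71 and 57 solar masses to the two holes. He used his Horizon Mass Theorem [3], which asserts that the quasi-local energy $M_h$ at the horizon equals twice the irreducible mass $M_{irr}$. The same equality had been conjectured by Martinez [4]. Dunajski and Tod [5] showed that it is not exact for the Kerr horizon. What survives is
\begin{equation}\label{ineq}
M_h\ \ge\ 2M_{irr}.
\end{equation}
For a convex horizon this is Minkowski's inequality between total mean curvature and area. Li and Li [6] have recently extended Minkowski's inequality to embedded spheres of positive mean curvature in $\mathbb R^3$. A general horizon need not admit such an embedding, so these results do not decide whether (\ref{ineq}) is a law for all black holes.

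We show that it is not, and we find the order of regularity at which it breaks down. The counterexample is the main result. Its proof requires an upper bound on the total mean curvature of every possible interior of a given surface. Upper bounds for general surfaces are known [7,8], but here the bound must be exact for the round sphere and must also detect one small dimple.

We use units $G=c=1$. The Brown--York energy [9] of a sphere with metric $\gamma$, positive Gauss curvature $K$ and mean curvature $H$ is $\frac1{8\pi}\int(H_0-H)\,dA_\gamma$. Here $H_0$ is the mean curvature of its isometric image in $\mathbb R^3$, equal to $2$ for the unit sphere. Mantoulidis and Miao [7] removed the condition $K>0$ by replacing the reference term with a supremum. A {\em fill-in} of $\gamma$ is a compact connected Riemannian three-manifold $\Omega$ with scalar curvature $R\ge0$, whose boundary is isometric to $\gamma$ and has outward mean curvature $H_\Omega>0$. At a horizon the physical mean curvature term vanishes, and their energy becomes
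\begin{equation}\label{def}
M_h=\sup_{\Omega}\ \frac1{8\pi}\int_{\partial\Omega}H_\Omega\,dA_\gamma .
\end{equation}
By the theorem of Shi and Tam [10], this equals $\frac1{8\pi}\int H_0\,dA_\gamma$ when $K>0$. It is therefore the horizon mass of [2--4] whenever the horizon is strictly convex. Earlier lower bounds for (\ref{def}) in the case of positive curvature are given in [11].

Write the horizon metric as $\gamma=e^{2w}g_0$, where $g_0$ is the unit round metric and $w$ is smooth. Our result is the following.

\medskip\noindent
{\bf Theorem:} {\em
{\rm (A)} Let $0<\alpha<1$. Every $w_0$ for which $e^{2w_0}g_0$ has $K\ge0$ has a neighborhood in $C^{1,\alpha}$ on which the horizon mass is at least twice the irreducible mass. Equality holds only for round metrics.

{\rm (B)} There are outermost horizons, in asymptotically flat time-symmetric initial data with nonnegative energy density, whose horizon mass is strictly less than twice their irreducible mass. They form a family in which $\nabla w$ stays bounded and $w\to0$ in $W^{2,p}$ for every $p<2$, hence in $C^\alpha$ for every $\alpha<1$.}

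\medskip
Thus (\ref{ineq}) holds in a $W^{2,p}$ neighborhood of the Schwarzschild horizon when $p>2$, and fails in every such neighborhood when $p<2$.

Three masses enter the discussion:
\begin{enumerate}
\item The {\em horizon mass} is (\ref{def}). It is never $+\infty$, and fill-ins exist whenever the operator $-\Delta_\gamma+K$ is strictly positive [7].
\item The {\em irreducible mass} is $\sqrt{A/16\pi}$, where $A$ is the area of the horizon.
\item The {\em asymptotic mass} is the ADM mass $M$. Suppose $-\Delta_\gamma+K$ is strictly positive and $M>M_{irr}$. Mantoulidis and Schoen [12] construct an asymptotically flat manifold with $R\ge0$ whose boundary is minimal and isometric to $\gamma$. It is foliated by mean-convex spheres, so the boundary is the outermost horizon. Outside a compact set it is the Schwarzschild space of mass $M$.
\end{enumerate}
Below, $\nabla$, $\Delta$, norms and integrals on the sphere refer to $g_0$ unless marked otherwise. The area of a set $S$ is $|S|$.

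For a Schwarzschild black hole, $\gamma$ is round with radius $2M$, and $M_h=2M=2M_{irr}$. A Kerr horizon has $K\ge0$ exactly when its spin parameter is at most $\sqrt3/2$ [13]. Part (A) covers small distortions of all these horizons. Such distortions can have arbitrarily negative curvature, because the $C^{1,\alpha}$ norm does not control $K$.

Part (A) is a short application of a known trace inequality. Let $U$ be the harmonic function on the unit ball with boundary values $e^{w/2}$, and let $\rho$ be the radial coordinate. The Euclidean metric multiplied by $U^4$ is scalar flat and induces $\gamma$ on the boundary. Its boundary mean curvature is $2U^{-3}(U+2\partial_\rho U)$. Hence, if
\begin{equation}\label{pos}
U+2\partial_\rho U>0\quad\text{on }S^2,
\end{equation}
it is a fill-in, and
\begin{equation}\label{esc}
M_h\ \ge\ \frac1{4\pi}\int (U^2+2U\partial_\rho U)\ \ge\ \Big(\frac1{4\pi}\int U^4\Big)^{1/2}=2M_{irr}.
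\end{equation}
The second step is the sharp inequality of Escobar and Beckner [14], in which equality holds only when $U^4g_0$ is round. By the Schauder estimates, (\ref{pos}) is an open condition on $w\in C^{1,\alpha}$. It remains to verify it when $K\ge0$.

In that case $d\mu=K\,dA_\gamma/4\pi$ is a probability measure with smooth density. Since $-\Delta w=Ke^{2w}-1$, we have $w(x)/2=c_0-\int\log|x-y|\,d\mu(y)$ for a constant $c_0$. For $X$ in the ball put
\[
V(X)=\exp\Big(c_0-\int\log|X-y|\,d\mu(y)\Big),\qquad k=\frac{X-y}{|X-y|^2}.
\]
The Euclidean Laplacian of $V$ is $V\big(|\int k\,d\mu|^2-\int|k|^2d\mu\big)$, which is negative. Moreover
\[
\partial_\rho\log V=-\frac1{2\rho}+\frac{1-\rho^2}{2\rho}\int\frac{d\mu(y)}{|X-y|^2}\ \longrightarrow\ -\frac12\qquad(\rho\to1),
\]
because the integral grows only logarithmically. Now $V-U$ is strictly superharmonic and vanishes on the sphere. Hopf's lemma gives $\partial_\rho U>\partial_\rho V=-U/2$ there. This is (\ref{pos}), and part (A) is proved.

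For part (B) we need the energy cost of a dimple. Let $B_r$ be the geodesic disc of radius $r$ about a fixed point $x_0\in S^2$.

\medskip\noindent
{\bf Proposition:} {\em There is a universal constant $\kappa>0$ with the following property. Let $0<b\le1$ and $0<r\le1/10$. Let $f$ be smooth, with
\[
0\le f\le1,\qquad f\ge b\ \text{ on }B_r,\qquad f\le br^2\ \text{ outside }B_{2r}.
\]
Then every fill-in of $\gamma=e^{-2f}g_0$ satisfies}
\begin{equation}\label{dimple}
\frac1{8\pi}\int_{\partial\Omega}H_\Omega\,dA_\gamma\ \le\ 1-\kappa\, b^2r .
\end{equation}

If a fill-in violated (\ref{dimple}), it would carry a nearly parallel spinor whose length is larger on the dimple than on most of the sphere. We shall cut this spinor off and compute its flux through the boundary in two incompatible ways. Three lemmas prepare the argument. Throughout, $C$ denotes universal constants. In particular they do not depend on the fill-in.

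Fix a fill-in $\Omega$, put $w=-f$, and define
\[
m=\tfrac12e^{w}H_\Omega>0,\qquad \bar m=\frac1{4\pi}\int m,\qquad \varepsilon=1-\bar m .
\]
Since $w\le0$,
\begin{equation}\label{red}
\frac1{8\pi}\int H_\Omega\,dA_\gamma=\frac1{4\pi}\int me^{w}\le 1-\varepsilon .
\end{equation}
It is therefore enough to prove $\varepsilon\ge\kappa b^2r$. We may take $\Omega$ to be orientable, and hence spin. Otherwise we pass to the orientation cover and treat its two boundary spheres simultaneously, which only doubles the boundary terms.

We recall the standard facts about spinors that we need [15,16]. Let $D$ be the Dirac operator of $\Omega$ and $\nu$ the outward normal. The spinor bundle along $\partial\Omega$ can be identified isometrically with that of the round sphere, $S^2\times\mathbb C^2$. Clifford multiplication by $\nu$ then becomes Clifford multiplication by the position vector $x$. The Dirac operator of the round sphere is
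\[
\Dir=\sum_{i=1}^2x\cdot e_i\cdot\partial_{e_i}+1 ,
\]
where $e_1,e_2$ is an orthonormal tangent frame. It anticommutes with $x\,\cdot$, and its eigenvalues are $\pm1,\pm2,\dots$. For a constant spinor $\phi$ and a real function $z$, direct differentiation gives
\begin{equation}\label{kill}
\Dir\phi=\phi,\qquad \Dir(x\cdot\nabla z\cdot\phi)=-(\Delta z)\phi .
\end{equation}

Let $(\cdot,\cdot)$ be the $L^2$ product on the round sphere and $\Pi$ the projection onto the positive eigenspaces of $\Dir$. Put $\|\chi\|_*^2=(|\Dir|\chi,\chi)$. The Sobolev inequality gives $\|\chi\|_{L^4}\le C\|\chi\|_*$. For a spinor $\xi$ on $\Omega$ we write $\tilde\xi=e^{w/2}\xi|_{\partial\Omega}$. The boundary Dirac operator of $\gamma$ is $e^{-3w/2}\Dir e^{w/2}$, so the Lichnerowicz formula and $R\ge0$ give
\begin{equation}\label{lich}
\int_\Omega|\nabla\xi|^2+\int m|\tilde\xi|^2\ \le\ (\Dir\tilde\xi,\tilde\xi)+\int_\Omega|D\xi|^2 .
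\end{equation}

There is a unique smooth solution of $D\xi=0$ with any prescribed smooth value of $\Pi\tilde\xi$. To see this, extend $w$ smoothly to $\Omega$. The metric $e^{-2w}g$, where $g$ is the metric of $\Omega$, has round boundary. As an equation for $e^{w/2}\xi$, our problem differs from the Atiyah--Patodi--Singer problem for this metric by a term of order zero. It is therefore elliptic of index zero [16]. Its kernel is trivial by (\ref{lich}), since $\Pi\tilde\xi=0$ implies $(\Dir\tilde\xi,\tilde\xi)=-\|\tilde\xi\|_*^2$.

Let $z$ solve $-\Delta z=m-\bar m$. Fix a constant unit spinor $\phi$ with $i\,x_0\cdot\phi=\phi$. Let $T$ be the compact self-adjoint operator $m^{1/2}\Dir^{-1}m^{1/2}$. The first assertion of the next lemma is the eigenvalue estimate of Hijazi and Montiel [15]. We derive it with the remainder terms that we need.

\medskip\noindent
{\bf Lemma 1:} {\em We have $\|T\|\le1$, $\varepsilon\ge0$ and $\int m|\nabla z|^2\le8\pi\varepsilon$. There is a spinor $\psi$ on $\Omega$ such that}
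\begin{equation}\label{psi}
\tilde\psi=\bar m\phi+x\cdot\nabla z\cdot\phi+\chi,\qquad \int_\Omega|\nabla\psi|^2+\|\chi\|_*^2\le4\pi\varepsilon .
\end{equation}

\noindent
{\em Proof.} Given a smooth spinor $\eta$ on the sphere, put $Z=\Dir^{-1}(m\eta)$. Solve $D\xi=0$ with $\Pi\tilde\xi=\Pi Z$, and put $\chi=\tilde\xi-Z$. Then
\[
(\Dir\tilde\xi,\tilde\xi)=2\Rea(m\eta,\tilde\xi)-(m\eta,Z)-\|\chi\|_*^2 .
\]
Insert this in (\ref{lich}) and use $2\Rea\langle\eta,\tilde\xi\rangle-|\tilde\xi|^2\le|\eta|^2$. We obtain
\begin{equation}\label{star}
\int_\Omega|\nabla\xi|^2+\|\chi\|_*^2\ \le\ \int m|\eta|^2-(m\eta,\Dir^{-1}m\eta).
\end{equation}
Hence $T\le1$. Since $T$ anticommutes with $x\,\cdot$, also $T\ge-1$.

Now take $\eta=\phi$ and call the solution $\psi$. By (\ref{kill}), $Z=\bar m\phi+x\cdot\nabla z\cdot\phi$. The matrix $x\cdot\nabla z\,\cdot$ is skew-Hermitian, so
\[
|Z|^2=\bar m^2+|\nabla z|^2,\qquad (m\phi,Z)=4\pi\bar m^2 .
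\]
The right side of (\ref{star}) is therefore $4\pi\bar m\varepsilon$. This proves $\varepsilon\ge0$ and (\ref{psi}). Finally, $T(m^{1/2}\phi)=m^{1/2}Z$, so $\int m|Z|^2\le\int m$. Thus $\int m|\nabla z|^2\le4\pi\bar m(1-\bar m^2)\le8\pi\varepsilon$. \hfill$\Box$

\medskip
The weight $m$ may be nearly zero on most of the sphere, so we also need an unweighted bound. We obtain it from Bartnik's quasi-spherical equation [17], which Shi and Tam [10] used to prove positivity of the Brown--York energy. Raulot [18] has previously used such extensions to study Dirac eigenvalues.

\medskip\noindent
{\bf Lemma 2:} {\em We have $\int|\nabla z|^2\le12\pi\varepsilon$.}

\medskip\noindent
{\em Proof.} Within this proof let $m$ evolve by
\begin{equation}\label{flow}
\partial_tm=(1-\Delta)\frac1m-m .
\end{equation}
This is Bartnik's equation for the lapse $1/m$ at radius $e^{2t}$. It has a smooth positive solution for all $t\ge0$ [10,17]. Comparison with spatially constant solutions, which satisfy $(m^2)'=2(1-m^2)$, gives $m=1+O(e^{-2t})$ uniformly.

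Let $\lambda(t)$ be the largest eigenvalue of $T$ at time $t$. Testing with $m^{1/2}\phi$ shows that $\lambda\ge\bar m>0$. We claim that $\lambda\le1$ for all $t$.

A top eigenvector has the form $m^{1/2}\eta$, where $\Dir\eta=(m/\lambda)\eta$ and $\int m|\eta|^2=1$. The function $\lambda$ is locally Lipschitz. Where it is differentiable, its derivative equals that of the Rayleigh quotient of a fixed top eigenvector. This gives
\[
\lambda'=\lambda\int(\partial_tm)|\eta|^2 .
\]
With $\nabla$ denoting the spin connection of the round sphere, we have
\[
\Dir^2=\nabla^*\nabla+\tfrac12,\qquad |\nabla\eta|^2\ge\tfrac12|\Dir\eta|^2,\qquad \Rea\langle\Dir^2\eta,\eta\rangle=\frac{m^2}{\lambda^2}|\eta|^2 .
\]
Together these give $(1-\Delta)|\eta|^2\le(m/\lambda)^2|\eta|^2$. Using (\ref{flow}) and integrating by parts,
\[
\int(\partial_tm)|\eta|^2=\int\frac1m(1-\Delta)|\eta|^2-1\le\lambda^{-2}-1 .
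\]
Hence $(\lambda^2)'\le2(1-\lambda^2)$ almost everywhere. Since $\lambda(0)\le1$ by Lemma 1, the claim follows. In particular $\bar m\le1$ for all $t$.

Next put $Y=\frac1{4\pi}\int m\,(1-\Delta)^{-1}m$. Equation (\ref{flow}) gives the exact relation $Y'=2-2Y$. Therefore
\[
(Y(0)-1)e^{-2t}=Y(t)-1\le\bar m^2-1+\frac1{4\pi}\int(m-\bar m)^2\le O(e^{-4t}).
\]
Letting $t\to\infty$ yields $Y(0)\le1$. The nonzero eigenvalues of $-\Delta$ are at least $2$, so $(1-\Delta)^{-1}\ge\frac23(-\Delta)^{-1}$ on functions of mean zero. At $t=0$ we conclude that $\bar m^2+\frac1{6\pi}\int|\nabla z|^2\le1$, which proves the lemma. \hfill$\Box$

\medskip
An $L^2$ bound would still allow $|\nabla z|^2$ to imitate the dimple on a set of comparable area. The next lemma excludes this.

\medskip\noindent
{\bf Lemma 3:} {\em For every $s>0$, the set where $|\nabla z|>s$ has area at most $C\varepsilon^2s^{-6}$.}

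\medskip\noindent
{\em Proof.} Let $y\in\mathbb C$ be a stereographic coordinate and put $q=(\partial_yz)^3$. Then $|\partial_yz|=|\nabla z|/(1+|y|^2)$ and $\partial_{\bar y}q=3(\partial_yz)^2\partial_{\bar y}\partial_yz$. Lemmas 1 and 2 give
\[
\int_{\mathbb C}|\partial_{\bar y}q|\,d^2y\le\frac34\int|\nabla z|^2(m+\bar m)\le15\pi\varepsilon .
\]
Since $q$ decays at infinity, it is the convolution of $\partial_{\bar y}q$ with $1/(\pi y)$. This kernel lies in weak $L^2$. Hence the set where $|q|>\tau$ has planar area at most $C\varepsilon^2/\tau^2$. On the hemisphere $|y|\le1$ we have $|q|\ge|\nabla z|^3/8$. The opposite coordinate covers the other hemisphere. \hfill$\Box$

\medskip\noindent
{\em Proof of the Proposition.} Suppose that $\varepsilon<\kappa b^2r$, where $\kappa\le1/100$ is to be chosen. Then $\varepsilon\le b/100$. Define the exceptional set
\[
S=\{|\nabla z|^2>b/100\}\cup\{|\chi|>b/100\}.
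\]
Lemma 3, (\ref{psi}) and the Sobolev inequality give
\begin{equation}\label{bad}
|S|\le C\varepsilon^2(b^{-3}+b^{-4})\le C\kappa^2r^2 .
\end{equation}
Outside $S$ we have $\big||\tilde\psi|-1\big|\le b/50$ and $|\tilde\psi-\phi|\le0.12$. Since $|\psi|=e^{f/2}|\tilde\psi|$ on the boundary,
\[
|\psi|\ge1+\frac b3\ \text{ on }B_r\setminus S,\qquad |\psi|\le1+\frac b{10}\ \text{ outside }B_{2r}\cup S .
\]

Choose a smooth function $h$ with values in $[0,1]$ and $|h'|\le5/b$, equal to $0$ below $1+b/10$ and to $1$ above $1+b/3$. Define on $\Omega$
\[
\zeta=h(|\psi|)\,\frac{\psi}{|\psi|}.
\]
This spinor is smooth, with $|\zeta|\le1$ and $|\nabla\zeta|\le(5/b)|\nabla\psi|$. On the boundary it has unit length on $B_r\setminus S$ and vanishes outside $B_{2r}\cup S$. By (\ref{psi}) and (\ref{bad}),
\begin{equation}\label{zeta}
\int_\Omega|D\zeta|^2\le\frac{C\varepsilon}{b^2}\le C\kappa r,\qquad \|\tilde\zeta\|_{L^{4/3}}\le Cr^{3/2}.
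\end{equation}

The flux through the boundary is the Hermitian form
\[
\omega(\xi_1,\xi_2)=\int\langle i\nu\cdot\xi_1,\xi_2\rangle\,dA_\gamma=\int e^{-f}\langle ix\cdot\tilde\xi_1,\tilde\xi_2\rangle .
\]
We first bound $\omega(\zeta,\zeta)$ from below. On $B_{2r}\setminus S$, the component of the unit spinor $u=\tilde\psi/|\tilde\psi|$ orthogonal to $\phi$ has length less than $1/8$. Also $|x-x_0|\le1/5$ there. By the choice of $\phi$,
\[
\langle ix\cdot u,u\rangle\ge1-\frac2{64}-\frac15>\frac12 .
\]
Since $e^{-2}dA_{g_0}\le dA_\gamma\le dA_{g_0}$, it follows for small $\kappa$ that
\begin{equation}\label{low}
\omega(\zeta,\zeta)\ge\frac1{2e^2}\big(|B_r|-|S|\big)-|S|\ge\frac{r^2}{10}.
\end{equation}

For the upper bound, solve $D\xi=0$ with $\Pi\tilde\xi=\Pi\tilde\zeta$, and put $\theta=\zeta-\xi$. Then $\Pi\tilde\theta=0$ and $D\theta=D\zeta$. Applying (\ref{lich}) to $\theta$ and using (\ref{zeta}) gives
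\[
\|\tilde\theta\|_{L^4}^2\le C\|\tilde\theta\|_*^2\le C\kappa r .
\]
By Green's formula a harmonic spinor has no flux, so $\omega(\xi,\xi)=0$. Thus
\[
\omega(\zeta,\zeta)=2\Rea\omega(\zeta,\theta)-\omega(\theta,\theta).
\]
H\"older's inequality bounds the first term:
\[
|\omega(\zeta,\theta)|\le\|\tilde\zeta\|_{L^{4/3}}\|\tilde\theta\|_{L^4}\le C\kappa^{1/2}r^2 .
\]
For the second term, note that $x\,\cdot$ exchanges the positive and negative eigenspaces of $\Dir$. Hence $(ix\cdot\tilde\theta,\tilde\theta)=0$, and
\[
|\omega(\theta,\theta)|=\Big|\int(e^{-f}-1)\langle ix\cdot\tilde\theta,\tilde\theta\rangle\Big|\le\|f\|_{L^2}\|\tilde\theta\|_{L^4}^2\le C\kappa r^2 .
\]
Altogether $\omega(\zeta,\zeta)\le C\kappa^{1/2}r^2$. This contradicts (\ref{low}) once $\kappa$ is a sufficiently small universal constant. Hence $\varepsilon\ge\kappa b^2r$, and (\ref{red}) gives (\ref{dimple}). \hfill$\Box$

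\medskip
We can now construct the horizons of part (B). Fix a smooth function $\beta$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $L=3/\kappa$, and for small $r$ define
\begin{equation}\label{ex}
b=Lr,\qquad f(x)=b\,\beta\big(\mathrm{dist}(x,x_0)/r\big),\qquad \gamma=e^{-2f}g_0 .
\end{equation}
The function $f$ is supported in $B_{2r}$, whose area is at most $4\pi r^2$. It satisfies $|f|\le Lr$, $|\nabla f|\le CL$ and $|\nabla^2f|\le CL/r$, where $C$ now depends on $\beta$. As $r\to0$, therefore, $f\to0$ in $W^{2,p}$ for every $p<2$, and $\nabla f\to0$ in $L^4$.

Since $K\,dA_\gamma=(1+\Delta f)\,dA_{g_0}$, every function $v$ satisfies
\[
\int\big(|\nabla v|_\gamma^2+Kv^2\big)dA_\gamma=\int\big(|\nabla v|^2+v^2-2v\,\nabla f\cdot\nabla v\big)\ge\big(1-C\|\nabla f\|_{L^4}\big)\|v\|_{W^{1,2}}^2 .
\]
Thus $-\Delta_\gamma+K$ is strictly positive for small $r$. By the results recalled above, $\gamma$ has fill-ins [7], and it is the outermost horizon of initial data with any asymptotic mass $M>M_{irr}$ [12].

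The area satisfies $A\ge4\pi-2b|B_{2r}|\ge4\pi(1-2br^2)$. On the other hand, $\kappa b^2r=3br^2$. The Proposition therefore gives
\begin{equation}\label{final}
M_h\ \le\ 1-3br^2\ <\ 1-2br^2\ \le\ \sqrt{A/4\pi}=2M_{irr}.
\end{equation}
This proves part (B), and rescaling gives examples of any area.

The violation does not depend on the axial symmetry of (\ref{ex}). If $|w+f|\le br^2/5$, the Proposition applies to the function $br^2/5-w$, and the inequality $M_h<2M_{irr}$ persists. Every sufficiently small $C^1$ perturbation of the conformal factor in (\ref{ex}) is therefore another counterexample.

For the black holes of GW150914, the spin parameters adopted in [2] are $0.32$, $0.44$ and $0.67$. All three are below $\sqrt3/2$. In the Kerr model, the values of $2M_{irr}$ found there, about 71, 57 and 116 solar masses, are thus strict lower bounds for the horizon masses. By part (A) they remain lower bounds under every area-preserving distortion that is small enough in $C^{1,\alpha}$, convex or not. By part (B) a restriction on the shape cannot be dispensed with. Knowing the area of a horizon, and knowing that it is outermost, does not guarantee a horizon mass of $2M_{irr}$.

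We close with the limits of these results. Since (\ref{def}) is a supremum, the counterexample applies to every reference term given by a mean-convex fill-in with $R\ge0$. It says nothing about the hyperbolic reference used in [5] or about Lorentzian references. The exteriors in part (B) satisfy the energy condition but are not claimed to be vacuum. We have not computed $\kappa$, and we do not claim that an actual merger produces dimples as steep as (\ref{ex}). Whether (\ref{ineq}) holds for all distortions that are small in the borderline spaces $C^1$ or $W^{2,2}$ is not decided here.

\begin{thebibliography}{99}
\bibitem{1} B. P. Abbott et al., Phys. Rev. Lett. {\bf 116}, 061102 (2016).
\bibitem{2} Y. K. Ha, {\em Weighing the black holes of GW150914}, Gravity Research Foundation essay (2017).
\bibitem{3} Y. K. Ha, Int. J. Mod. Phys. D {\bf 14}, 2219 (2005).
\bibitem{4} E. A. Martinez, Phys. Rev. D {\bf 50}, 4920 (1994).
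\bibitem{5} M. Dunajski and P. Tod, {\em The Kijowski--Liu--Yau quasi-local mass of the Kerr black hole horizon}, arXiv:2107.12400.
\bibitem{6} J. Li and X. Li, arXiv:2612.04335 and arXiv:2612.06212. See also arXiv:2612.06586 and arXiv:2612.11337.
\bibitem{7} C. Mantoulidis and P. Miao, {\em Total mean curvature, scalar curvature, and a variational analog of Brown--York mass}, arXiv:1604.00927.
\bibitem{8} C. B\"ar, {\em Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.
\bibitem{9} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47}, 1407 (1993).
\bibitem{10} Y. Shi and L.-F. Tam, J. Differential Geom. {\bf 62}, 79 (2002).
\bibitem{11} P. Miao and A. Piubello, {\em Estimates of the Bartnik mass}, arXiv:2303.13633.
\bibitem{12} C. Mantoulidis and R. Schoen, {\em On the Bartnik mass of apparent horizons}, arXiv:1412.0382.
\bibitem{13} L. Smarr, Phys. Rev. D {\bf 7}, 289 (1973).
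\bibitem{14} J. F. Escobar, Indiana Univ. Math. J. {\bf 37}, 687 (1988); W. Beckner, Ann. of Math. {\bf 138}, 213 (1993).
\bibitem{15} O. Hijazi and S. Montiel, Asian J. Math. {\bf 18}, 489 (2014).
\bibitem{16} C. B\"ar and W. Ballmann, Surveys in Differential Geometry {\bf 17}, 1 (2012).
\bibitem{17} R. Bartnik, J. Differential Geom. {\bf 37}, 31 (1993).
\bibitem{18} S. Raulot, {\em Total mean curvature and first Dirac eigenvalue}, arXiv:2210.13037.
\end{thebibliography}

\end{document}
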